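\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\no}[1]{\|{#1}\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hi}{{\mathcal H}}
\newcommand{\sy}{{\mathcal S}}

\begin{document}

\title{Optimal teleportation of a field mode in the quantum theory
of measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest fidelity with which an unknown coherent
state can be teleported by means of a given pure entangled state, at
any prescribed probability of acceptance. The optimum over all local
operations and classical communication is attained by one
premeasurement and one unitary controlled by its pointer, with no
appeal to collapse. It follows that no deterministic protocol,
Gaussian or not, improves on that of Braunstein and Kimble for a
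two-mode squeezed vacuum. We also prove Namiki's conjecture on
Schmidt-number benchmarks.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The teleportation protocol of Bennett {\em et al.}~\cite{Bennett93}
dates from 1993. It was carried over to a mode of the electromagnetic
field by Vaidman~\cite{Vaidman94} and by Braunstein and
Kimble~\cite{BK98}, and in this form it was realized by Furusawa
{\em et al.}~\cite{Furu98}. Busch {\em et al.}~\cite{Busch01} showed
that teleportation does not depend on the collapse postulate. It can
be written as a premeasurement $U$, performed by Alice, followed by a
unitary $W$ which acts on Bob's system under the control of her probe
(see also \cite{Braunstein96,NC97}). Their calculation concerns a
two-level system and a singlet, and gives perfect teleportation. The
experiment \cite{Furu98} to which they apply it uses a field mode and
finitely squeezed light. There perfect teleportation is out of reach.
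One has to ask which $U$ and $W$ are {\em best}, and how much is
gained by further measurements or by a selection of outcomes.

For systems with finitely many levels, the best fidelity obtainable
from a pure entangled state is known \cite{HHH99,Banaszek00}. For
coherent states of a mode it is known in the absence of entanglement,
where it equals $\frac12$ \cite{Hammerer05}. With entanglement, the
optimization has been carried out over {\em Gaussian} operations
\cite{Fiurasek02,AI05,MV08,Liuzzo17}, or over the shared state with
the protocol held fixed \cite{DellAnno07,Lee17}. Conditional
non-Gaussian operations can raise the fidelity
\cite{Opatrny00,Cochrane02,FMF03}, and the Gaussian bounds say
nothing about them. Closest to our problem is the work of
Namiki~\cite{Namiki16}, who gave a bound depending on the Schmidt
rank alone, evaluated it numerically, and conjectured a simple
formula for it. Recently Gao and Adesso~\cite{GA26} found the optimal
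simulation of loss and amplifier channels by a maximally entangled
state of finite rank. Their test uses entangled inputs of unbounded
energy and does not cover the identity channel. To our knowledge, the
optimal fidelity for coherent states over all local operations has
not been determined even for the two-mode squeezed vacuum.

In this Letter we solve this problem for {\em every} pure shared
state and every probability of acceptance. The answer is an explicit
concave maximization involving only the Schmidt coefficients, and two
unitary transformations $U$ and $W$ suffice to attain it. Thus the
description of \cite{Busch01} extends to a field mode with an
arbitrary pure resource, and nothing is lost by adopting it. Three
consequences follow. The Braunstein--Kimble protocol is optimal among
all deterministic protocols for the two-mode squeezed vacuum and,
after local Gaussian unitaries, for every entangled symmetric
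two-mode Gaussian state. Namiki's conjecture is true for all gains
and all widths of the input ensemble. Finally, with a fixed squeezed
vacuum, a selection of outcomes reduces the error only as the inverse
logarithm of the probability of acceptance.

We use the theory of pure-state conversion
\cite{Nielsen99,Vidal99,JP99} and a theorem of De Palma, Trevisan,
and Giovannetti on Gaussian channels \cite{DTG16}. The main new step
is a rearrangement inequality, statement (C) of the next section,
which links the two.

\section{Teleportation}\label{tele}

We consider a field mode $\sy_1$ with number states $\ket n$,
displacement operators $D(\alpha)$, and coherent states
$\ket\alpha=D(\alpha)\ket0$. We write $d\alpha$ for $d^2\alpha/\pi$,
omit the tensor product sign between vectors, and take all Hilbert
spaces to be separable. Alice holds $\sy_1$ and a system $\sy_2$. Bob
holds a system $\sy_3$ and an output mode $\sy_4$. Each may add
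ancillas in fixed vector states. The pair $\sy_2+\sy_3$ is prepared
in the state
\[
\Psi=\sum_{n\ge0}\sqrt{\lambda_n}\,e_ne'_n,\qquad
\lambda_0\ge\lambda_1\ge\cdots,
\]
where $\{e_n\}$ and $\{e'_n\}$ are orthonormal. If the Schmidt rank
is finite, the sequence $\lambda$ is completed by zeros.

By a {\em scheme} we mean a finite sequence of premeasurements. In
the $i$th of them one party couples the systems in his or her
laboratory unitarily to a fresh probe with Hilbert space $L^2(Z_i)$.
Here $Z_i$ is a $\sigma$-finite standard measure space, and the
pointer observable is the position in $Z_i$. The coupling may involve
the earlier probes of both parties, but only through their pointers.
That is, it acts as $\Theta(z)\mapsto V_z\Theta(z)$, where $z$ lists
the earlier pointer values and $V_z$ is a measurable family of local
unitaries. This condition is the unitary expression of classical
communication. It holds for the operator $W$ of \cite{Busch01}, and
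without it a probe could itself carry the state to Bob. Since
instruments have unitary dilations \cite{Ozawa84}, schemes represent
local operations and classical communication with any finite number
of rounds, continuous outcomes included.

A scheme defines an isometry $V$, whose values are vector-valued
functions on $Z=\prod_iZ_i$. A selection of outcomes, such as a
coincidence detection, is represented by the projection $E$ onto the
functions supported in a given subset of $Z$. We put
\[
p(\alpha)=\no{EV(\ket\alpha\Psi)}^2,\quad
q(\alpha)=\no{P_\alpha EV(\ket\alpha\Psi)}^2,
\]
where $P_\alpha=\ket\alpha\bra\alpha$ acts on $\sy_4$. We call
$p(\alpha)$ the probability of acceptance and $q(\alpha)/p(\alpha)$
the fidelity. Both $p$ and $q$ are expectation values in the final
vector state, so no collapse is involved. The scheme is
{\em deterministic} if $E=I$. A bar denotes the average with respect
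to $N^{-1}e^{-|\alpha|^2/N}d\alpha$, the Gaussian ensemble with mean
photon number $N$.

For a summable sequence $\mu_0\ge\mu_1\ge\cdots\ge0$ and for
$\kappa>0$ define
\begin{gather*}
\tau_j(\mu)=\sum_{n\ge j}\mu_n,\qquad
f_\kappa(\mu)=\sum_{m,n}M^\kappa_{mn}\sqrt{\mu_m\mu_n},\\
M^\kappa_{mn}=\binom{m+n}{n}
\frac{\kappa^{m+n}}{(1+\kappa^2)^{m+n+1}}.
\end{gather*}
Given $0<p\le1$, call a nonincreasing probability sequence $\mu$
{\em admissible} if $p\,\tau_j(\mu)\le\tau_j(\lambda)$ for all $j$,
and let
\begin{equation}\label{F}
F_\kappa(\lambda,p)=\max\{f_\kappa(\mu):\mu\text{ admissible}\}.
\end{equation}
We drop the index when $\kappa=1$. The matrix $M$ is symmetric and
stochastic, hence a contraction on $\ell^2$. Since
$\kappa/(1+\kappa^2)\le\frac12$, we have
\begin{equation}\label{entry}
M^\kappa_{mn}\le\frac2{1+\kappa^2}M_{mn}.
\end{equation}
Thus $f_\kappa$ is continuous on $\ell^1$. The admissible sequences
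have uniformly small tails and form a compact set, so the maximum in
(\ref{F}) exists. Our result consists of two statements.

\medskip
(A) {\em There is a scheme, made of one premeasurement $U$ by Alice
and one controlled unitary $W$ by Bob, which for every $\alpha$ has
probability of acceptance $p$ and fidelity $F(\lambda,p)$.}

\medskip
(B) {\em Every scheme with $\bar p\ge p$ satisfies}
\begin{equation}\label{main}
\frac{\bar q}{\bar p}\le F_\kappa(\lambda,p)
\le\frac{2N+2}{2N+1}F(\lambda,p),\quad
\kappa^2=\frac N{N+1}.
\end{equation}

\medskip
Letting $N\to\infty$, one sees that {\em $F(\lambda,p)$ is the
largest fidelity that can be guaranteed for all coherent states by a
scheme which accepts each of them with probability at least $p$.} It
is also the limit of the optimal average fidelity as the ensemble
becomes flat.

Both proofs involve the functional
\[
J_\kappa(X)=\int|\bra{\kappa\beta}X\ket\beta|^2\,d\beta .
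\]
Expanding the coherent states in the number basis gives
\begin{equation}\label{diag}
J_\kappa\Bigl(\sum_n\sqrt{\mu_n}\,\ket n\bra n\Bigr)=f_\kappa(\mu).
\end{equation}

We begin with (A). Let $\mu$ be a maximizer in (\ref{F}) for
$\kappa=1$, and put
\[
\gamma^1=p\mu,\quad \gamma^0=(1-p,0,0,\dots),\quad
\gamma=\gamma^0+\gamma^1 .
\]
Then $\gamma$ is a nonincreasing probability sequence with
$\tau_j(\gamma)\le\tau_j(\lambda)$. The conversions of Nielsen and
Vidal \cite{Nielsen99,Vidal99} rest on writing $\lambda$ as an
average of permutations of $\gamma$. We need an exact version of this
for infinite sequences (compare \cite{Owari08}). Let $\Sigma$ be the
set of maps $\sigma:{\mathbb N}\to{\mathbb N}\cup\{\infty\}$ which
take no finite value twice. It is compact and metrizable under
pointwise convergence. With the convention that all sequences vanish
at $\infty$, we claim that there is a probability measure $d\sigma$
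on $\Sigma$ such that
\begin{equation}\label{birk}
\lambda_n=\int_\Sigma\gamma_{\sigma(n)}\,d\sigma
\quad\text{for all }n.
\end{equation}

Indeed, let $\lambda^{[L]}$ and $\gamma^{[L]}$ be the probability
sequences whose tails, for $j\ge1$, are the positive parts of
$\tau_j(\lambda)-\tau_L(\lambda)$ and
$\tau_j(\gamma)-\tau_L(\lambda)$. They are nonincreasing, have at
most $L$ nonzero terms, and converge uniformly to $\lambda$ and
$\gamma$. Since $\gamma^{[L]}$ majorizes $\lambda^{[L]}$, the latter
is a convex combination of permutations of the former \cite{MOA}. The
weights define probability measures on $\Sigma$. As
$\sigma\mapsto\gamma_{\sigma(n)}$ is continuous, any weak limit point
of these measures satisfies (\ref{birk}). Now sum (\ref{birk}) over
$n$ and use $\sum_n\gamma_{\sigma(n)}\le1$. This shows that, for
almost every $\sigma$, the range of $\sigma$ contains the support of
$\gamma$. Also $\gamma_{\sigma(n)}=0$ almost everywhere if
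$\lambda_n=0$.

Alice's probe has the pointer space
$Z=\Sigma\times\{0,1\}\times{\mathbb C}$, with points
$z=(\sigma,\epsilon,\zeta)$ and with the product of $d\sigma$, the
counting measure, and $d\zeta$. Let $\eta$ be its initial state, and
fix a unit vector $\chi$ of $\sy_1+\sy_2$. For $\lambda_n>0$ and any
vector $\phi$ of $\sy_1$ define
\[
U(\eta\phi e_n)(z)=
\sqrt{\gamma^\epsilon_{\sigma(n)}/\lambda_n}\;
\bra{\sigma(n)}D(\zeta)^\dagger\ket\phi\,\chi ,
\]
the right side being zero if $\sigma(n)=\infty$. By (\ref{birk}) and
the orthogonality relation
\[
\int D(\zeta)\ket m\bra{m'}D(\zeta)^\dagger\,d\zeta=\delta_{mm'}I,
\]
this map is isometric. Its domain and its range both have infinite
codimension, so it extends to a unitary operator. The variable
$\zeta$ is the pointer of the usual Bell measurement of the
quadratures, while $\sigma$ and $\epsilon$ record a preliminary
filtering of $\sy_2$.

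Bob starts with $\sy_4$ in the vacuum and with a two-level ancilla in
the state $\ket+$. Let $R_\sigma$ be the unitary which interchanges
$e'_n\ket0\ket+$ with $e'_0\ket{\sigma(n)}\ket-$ whenever
$\lambda_n>0$ and $\sigma(n)$ is finite, and which fixes the
orthogonal complement of these vectors. Put
\[
(W\Theta)(z)=D(\zeta)R_\sigma\,\Theta(z),
\]
with $D(\zeta)$ acting on $\sy_4$. Leaving out the fixed factor
$\chi e'_0\ket-$, the final state is, for almost every $z$,
\begin{equation}\label{final}
WU(\eta\phi\Psi)(z)=D(\zeta)S_\epsilon D(\zeta)^\dagger\phi,
\end{equation}
where $S_\epsilon=\sum_n\sqrt{\gamma^\epsilon_n}\ket n\bra n$. Let
$E$ select $\epsilon=1$. The orthogonality relation gives
$p(\alpha)=\tr S_1^2=p$. The substitution $\beta=\alpha-\zeta$ and
Eq.~(\ref{diag}) give $q(\alpha)=J_1(S_1)=pf(\mu)$. This proves (A).
The operators in (\ref{final}) are the transfer operators of
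\cite{Hofmann00,Cochrane02}, and their fidelity $f$ was computed in
\cite{FMF03,Namiki16}. What has to be shown is that nothing does
better.

For this we prove the following inequality.

\medskip
(C) {\em Let $\kappa>0$, and let $X$ be an operator of finite rank on
the Fock space with squared singular values
$\mu_0\ge\mu_1\ge\cdots$. There is a nonincreasing sequence
$\tilde\mu\ge0$, depending measurably on $\mu$ and not otherwise on
$X$, such that $\tau_0(\tilde\mu)=\tau_0(\mu)$,
$\tau_j(\tilde\mu)\le\tau_j(\mu)$ for all $j$, and}
\[
J_\kappa(X)\le f_\kappa(\tilde\mu).
\]

Since $J_\kappa(X)=\kappa^{-2}J_{1/\kappa}(X^\dagger)$ and
$f_\kappa=\kappa^{-2}f_{1/\kappa}$, we may assume $\kappa\le1$. Write
$X=\sum_{n<L}\sqrt{\mu_n}\ket{u_n}\bra{v_n}$, with $\{u_n\}$ and
$\{v_n\}$ orthonormal and $\mu_{L-1}>0$. We shall split each $\mu_n$
into two factors, chosen by means of a concave majorant as in
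Halperin's construction of level functions \cite{Halperin53}.

Put $c_l=\sum_{n<l}\kappa^{2n}$. Let $C$ be the least concave
function on $[0,c_L]$ with $C(c_l)\ge\sum_{n<l}\mu_n$ for
$l=0,\dots,L$. It is piecewise linear, and we denote its slope on
$[c_n,c_{n+1}]$ by $b_n^2$, where $b_0\ge\cdots\ge b_{L-1}>0$. Define,
for $n<L$,
\[
\tilde\mu_n=b_n^2\kappa^{2n},\quad
a_n=\mu_n/b_n,\quad
\tilde a_n=\tilde\mu_n/b_n=b_n\kappa^{2n},
\]
and let all these sequences vanish for $n\ge L$. Both $\tilde\mu$ and
$\tilde a$ are nonincreasing, and
\begin{equation}\label{hull}
\sum_{n<l}\tilde\mu_n=C(c_l)\ge\sum_{n<l}\mu_n .
\end{equation}
Equality holds for $l=0$, for $l=L$, and at every corner of $C$, that
is, whenever $b_{l-1}>b_l$. This gives the assertions about the
tails. For fixed $L$, $\tilde\mu$ depends continuously on $\mu$.

We need two properties of $a$. First, it is nonincreasing. If
$b_{l-1}=b_l$, then $a_{l-1}\ge a_l$ because $\mu_{l-1}\ge\mu_l$. At a
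corner, (\ref{hull}) gives $\mu_{l-1}\ge\tilde\mu_{l-1}$ and
$\mu_l\le\tilde\mu_l$, so that
$a_{l-1}\ge\tilde a_{l-1}\ge\tilde a_l\ge a_l$. Second,
\begin{equation}\label{partial}
\sum_{n<l}a_n\le\sum_{n<l}\tilde a_n\quad\text{for all }l.
\end{equation}
Indeed, on each maximal interval of indices where $b$ is constant,
$\mu$ and $\tilde\mu$ have the same sum, and on an initial part of
such an interval the sum of $\mu$ does not exceed that of
$\tilde\mu$.

Let $A=\sum_na_n\ket{v_n}\bra{v_n}$ and
$B=\sum_nb_n\ket{u_n}\bra{u_n}$. Since $a_nb_n=\mu_n$, the
Cauchy--Schwarz inequality gives
\[
|\bra{\kappa\beta}X\ket\beta|^2\le
\bra{\kappa\beta}B\ket{\kappa\beta}\bra\beta A\ket\beta .
\]
Hence $J_\kappa(X)\le\tr[B\,\Phi(A)]$, where
\[
\Phi(A)=\int\bra\beta A\ket\beta\,
\ket{\kappa\beta}\bra{\kappa\beta}\,d\beta .
\]
The channel $\Phi$ sends a characteristic function $\chi_A(\zeta)$ to
$\chi_A(\kappa\zeta)e^{-(1+\kappa^2)|\zeta|^2/2}$. It is therefore
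the quantum-limited attenuator of transmissivity
$\kappa^2/(1+\kappa^2)$ followed by the quantum-limited amplifier of
gain $1+\kappa^2$. For any such composition, De Palma
{\em et al.}~\cite{DTG16} proved that
\begin{equation}\label{dtg}
\tr[P'\Phi(P)]\le\tr[\Pi_{l'}\Phi(\Pi_l)]
\end{equation}
for all projections $P$ and $P'$ of finite ranks $l$ and $l'$, where
$\Pi_l=\sum_{n<l}\ket n\bra n$. As $a$ and $b$ are nonincreasing, $A$
and $B$ are nonnegative combinations of the projections onto the
first $l$ of the vectors $v_n$ and $u_n$, respectively. Applying
(\ref{dtg}) term by term, we obtain
\[
J_\kappa(X)\le\sum_nh_na_n,\qquad
h_n=\sum_mb_m\bra m\Phi(\ket n\bra n)\ket m .
\]
The sequence $h$ is nonnegative. It is also nonincreasing, as follows
from (\ref{dtg}) with $P=\Pi_n+\ket{n+1}\bra{n+1}$ and $P'=\Pi_{l'}$.
By (\ref{partial}) and summation by parts we may thus replace $a$ by
$\tilde a$. Direct integration gives
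$\bra m\Phi(\ket n\bra n)\ket m=\kappa^{m-n}M^\kappa_{mn}$, and so
\[
J_\kappa(X)\le\sum_{m,n}b_m\kappa^mM^\kappa_{mn}b_n\kappa^n
=f_\kappa(\tilde\mu).
\]
This proves (C).

We turn to (B). As in \cite{MV08,Namiki16}, we replace the ensemble
by one half of a squeezed vacuum. Let Alice hold a further mode
$\sy_R$, on which the scheme does not act, and let $\sy_R+\sy_1$ be
in the state $\xi=\sqrt{1-\kappa^2}\sum_n\kappa^n\ket n\ket n$, with
$\kappa$ as in (\ref{main}). Then
\begin{equation}\label{steer}
{}_R\langle\bar\beta\ket\xi
=\sqrt{1-\kappa^2}\,e^{-(1-\kappa^2)|\beta|^2/2}\ket{\kappa\beta}.
\end{equation}
Expand $EV(\xi\Psi)$ in product bases of all systems other than
$\sy_R$, $\sy_4$, and the probes, and include the basis labels in the
variable $z$. For each $z$ we get a vector
$\sum x_{mn}(z)\ket m_R\ket n_4$, which we identify with the
Hilbert--Schmidt operator $X_z=\sum x_{mn}(z)\ket n\bra m$. By
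(\ref{steer}) and the substitution $\alpha=\kappa\beta$,
\begin{equation}\label{pq}
\bar p=\int\no{X_z}_2^2\,dz,\qquad
\bar q=\int J_\kappa(X_z)\,dz .
\end{equation}

Suppose that the initial vector is a product between Alice and Bob.
Then so is the final vector, at almost every $z$. Indeed, at fixed
values of the earlier pointers each step acts on one factor only, and
fixing the value of the new pointer again affects only that factor.
By linearity, if $\Psi$ is replaced by
$\Psi_j=\sum_{n<j}\sqrt{\lambda_n}\,e_ne'_n$, the resulting operators
$Y_z$ have rank at most $j$. Let $\mu(z)$ be the squared singular
values of $X_z$, in nonincreasing order. The squared Hilbert--Schmidt
distance from $X_z$ to the operators of rank at most $j$ is
$\tau_j(\mu(z))$. Since $EV$ is a contraction,
\begin{align}
\int\tau_j(\mu(z))\,dz&\le\int\no{X_z-Y_z}_2^2\,dz\nonumber\\
&\le\no{\Psi-\Psi_j}^2=\tau_j(\lambda).\label{tails}
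\end{align}
This is the monotonicity property of \cite{Vidal99,JP99}, here in
infinite dimension.

Now keep the first $L$ terms of the singular value expansion of
$X_z$, and let $\tilde\mu^{L}(z)$ be the sequence which (C) assigns to
the truncated operator. The sequence $m^L=\int\tilde\mu^L(z)\,dz$ is
nonincreasing. By (\ref{pq}) and (\ref{tails}) it satisfies
$\tau_0(m^L)\le\bar p$ and $\tau_j(m^L)\le\tau_j(\lambda)$. Increase
the first term of $m^L/\bar p$ until the sum is one. This does not
decrease $f_\kappa$, and it yields an admissible sequence because
$\bar p\ge p$. The Cauchy--Schwarz inequality, applied to each term
of $f_\kappa$, then gives
\[
\int f_\kappa(\tilde\mu^L(z))\,dz\le f_\kappa(m^L)
\le\bar p\,F_\kappa(\lambda,p).
\]
Fatou's lemma in $\beta$ gives
$J_\kappa(X_z)\le\liminf_Lf_\kappa(\tilde\mu^L(z))$, and Fatou's
lemma in $z$ gives the first inequality in (\ref{main}). The second
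follows from (\ref{entry}). This proves (B).

The bound passes to pointwise limits of schemes, and so covers
infinitely many rounds. It also applies to a mixed shared state, with
$\lambda$ replaced by the average of the ordered Schmidt sequences in
any decomposition into vector states. One merely includes the label
of the component in $z$.

Consider now the two-mode squeezed vacuum,
$\lambda_n=(1-t^2)t^{2n}$ with $t=\tanh r>0$, and deterministic
schemes. Let $t\le\kappa\le1$ and $s_n=\sqrt{\lambda_n}$. The
binomial series gives
\[
w_n:=\frac{(M^\kappa s)_n}{s_n}
=\frac{(\kappa/t)^n}{(1+\kappa^2-\kappa t)^{n+1}} .
\]
This sequence is nondecreasing, since
$\kappa-t(1+\kappa^2-\kappa t)=(\kappa-t)(1-\kappa t)\ge0$. Using
$2\sqrt{\mu_m\mu_n}\le\mu_ms_n/s_m+\mu_ns_m/s_n$, we find for every
admissible $\mu$
\begin{align*}
f_\kappa(\mu)&\le\sum_nw_n\mu_n
=w_0+\sum_{j\ge1}(w_j-w_{j-1})\tau_j(\mu)\\
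&\le\sum_nw_n\lambda_n=f_\kappa(\lambda).
\end{align*}
The maximizer is thus $\lambda$ itself, and
\begin{equation}\label{tmsv}
F_\kappa(\lambda,1)=\frac{1-t^2}{1+\kappa^2-2\kappa t},\quad
F(\lambda,1)=\frac1{1+e^{-2r}} .
\end{equation}
With $\mu=\lambda$ one can take $\sigma$ to be the identity, and
$U$, $W$ reduce to the Bell premeasurement and the displacement of
\cite{BK98,Furu98}. Hence {\em no deterministic scheme exceeds the
Braunstein--Kimble fidelity $1/(1+e^{-2r})$}. For an ensemble with
$N\ge\sinh^2r$, the first formula in (\ref{tmsv}) bounds the average
fidelity. As $r\to0$ it becomes the exact classical value
$(N+1)/(2N+1)$ of \cite{Hammerer05}.

The same conclusion holds for an entangled symmetric two-mode
Gaussian state. Let $\nu<1$ be the least symplectic eigenvalue of its
partial transpose, the vacuum variance being one. Let $x_\pm,y_\pm$
be the normalized sums and differences of the quadratures of the two
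modes. Local Gaussian unitaries make the covariance matrix diagonal
in these variables, with $x_-$ and $y_+$ both of variance $\nu$
\cite{Giedke03}. By the uncertainty relation, the variances of $x_+$
and $y_-$ are at least $1/\nu$. The state is therefore a mixture of
locally displaced squeezed vacua with $e^{-2r}=\nu$, as observed in
\cite{Giedke03}, and (B) and (\ref{tmsv}) bound the deterministic
fidelity by $1/(1+\nu)$. Mari and Vitali~\cite{MV08} showed that this
value is attained and is optimal among Gaussian operations. It is
thus optimal among all operations.

Next let $\Lambda_k(\kappa)$ be the largest eigenvalue of the matrix
$(M^\kappa_{mn})_{m,n<k}$. Consider any trace-nonincreasing operation
on the mode whose Kraus operators $K_i$ have rank at most $k$, and
compare its output with $\ket{g\alpha}$ for a fixed gain $g>0$.
Equation (\ref{pq}) holds with the sum over $i$ in place of the
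integral, with $\kappa=g\sqrt{N/(N+1)}$, and with
$X_i=K_i\varrho^{1/2}$, where $\varrho$ is the thermal state of mean
photon number $N$. The sequence given by (C) has at most $k$ nonzero
terms, so $J_\kappa(X_i)\le\Lambda_k(\kappa)\no{X_i}_2^2$. Hence
\begin{equation}\label{namiki}
\bar q/\bar p\le\Lambda_k\bigl(g\sqrt{N/(N+1)}\bigr)
\end{equation}
for all $k$, $g$, and $N$. {\em This is the inequality conjectured by
Namiki}~\cite{Namiki16}, who showed that a suitable filter gives
equality.

If $\Psi$ is maximally entangled of rank $k$, the admissible
sequences are all the nonincreasing probability sequences with at
most $k$ nonzero terms. The restriction on the order costs nothing,
by (\ref{diag}) and (C) applied to the diagonal operator formed from
the leading eigenvector. Therefore
$F(\lambda,p)=\Lambda_k:=\Lambda_k(1)$ for every $p$. In particular,
the best fidelity with which a singlet can teleport an unknown
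coherent state is
\[
\Lambda_2=\frac{3+\sqrt5}8\approx0.6545 .
\]
Here the filtering in $U$ is useful, since $f(\frac12,\frac12)=\frac58$.

To see how much a selection of outcomes can achieve, we need the
behavior of $\Lambda_k$ for large $k$. If $j_0\approx2.405$ is the
first zero of the Bessel function ${\mathrm J}_0$, then
\begin{equation}\label{asym}
1-\Lambda_k=\frac{j_0^2+o(1)}{4k}.
\end{equation}
To prove this, let $\omega_n(x)=e^{-x}x^n/n!$, so that
$\int_0^\infty\omega_n\,dx=1$ and
$M_{mn}=\int_0^\infty\omega_m\omega_n\,dx$. For a real unit vector
$s$ supported on $n<k$ put $G=\sum_ns_n\omega_n$. Then
\[
\langle s,Ms\rangle=\int_0^\infty G^2dx
=1-\int_0^\infty{\rm Var}_x(s)\,dx,
\]
where the variance refers to the Poisson law of mean $x$. It obeys
the bounds \cite{Cacoullos82}
\[
xG'(x)^2\le{\rm Var}_x(s)\le x\sum_n\omega_n(x)(s_{n+1}-s_n)^2 .
\]
We also use the lowest Dirichlet eigenvalue of a disc, in the form
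\[
\int_0^\ell xH'(x)^2dx\ge\frac{j_0^2}{4\ell}\int_0^\ell H(x)^2dx
\quad\text{if }H(\ell)=0,
\]
with equality for $H(x)={\mathrm J}_0(j_0\sqrt{x/\ell})$.

Take first $s_n$ proportional to ${\mathrm J}_0(j_0\sqrt{n/k})$ for
$n<k$. The upper bound on the variance gives
$1-\Lambda_k\le\sum_n(n+1)(s_{n+1}-s_n)^2$. Passing from Riemann sums
to integrals, the right side is $(j_0^2+o(1))/4k$. Conversely, let
$s$ be the leading eigenvector, fix $\delta>0$, and put
$\ell=(1+\delta)k$. The Chernoff bound gives
\[
|G(x)|\le\sum_{n<k}\omega_n(x)\le(1+\delta)^ke^{-\delta x/(1+\delta)} ,
\]
so $\ell G(\ell)^2$ and $\int_\ell^\infty G^2dx$ tend to zero as
$k\to\infty$. For $H=G-G(\ell)$ it follows that
$\int_0^\ell H^2dx=\Lambda_k+o(1)\to1$. The lower bound on the
variance now gives $1-\Lambda_k\ge(j_0^2+o(1))/4\ell$. Since $\delta$
is arbitrary, (\ref{asym}) follows.

Return to the squeezed vacuum, for which $\tau_j(\lambda)=t^{2j}$,
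and choose $k$ with $t^{2k+2}<p\le t^{2k}$. Every nonincreasing
probability sequence with at most $k$ nonzero terms is admissible, so
$F(\lambda,p)\ge\Lambda_k$. On the other hand, for
$l=\lceil(1+\delta)k\rceil$ an admissible $\mu$ has
$\tau_l(\mu)\le t^{2(l-k-1)}$, which is exponentially small in $k$.
As $0\le M\le I$, the triangle inequality gives
$\sqrt{f(\mu)}\le\sqrt{\Lambda_l}+\sqrt{\tau_l(\mu)}$. Together with
(\ref{asym}) this yields
\begin{equation}\label{herald}
1-F(\lambda,p)\sim\frac{j_0^2\,\ln(1/t)}{2\ln(1/p)}
\qquad(p\to0).
\end{equation}
Thus, asymptotically, halving the error requires squaring the
probability of acceptance. This limit applies to photon subtraction,
to noiseless amplification, and to every other conditional local
operation on the squeezed vacuum.

We close by noting how the two-level scheme of \cite{Busch01} is
recovered. For an input with $d$ levels, distributed uniformly over
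the vector states, replace the displacements by the $d^2$ discrete
Weyl operators, each with weight $1/d$, and take $\xi$ maximally
entangled. Then $J_\kappa(X)$ is replaced by
$(|\tr X|^2+\no X_2^2)/(d+1)$, and (C) by the elementary inequality
$|\tr X|\le\sum_n\sqrt{\mu_n}$. The optimal average fidelity is given
by (\ref{F}), with the function $[1+(\sum_n\sqrt{\mu_n})^2]/(d+1)$
and with $\mu$ restricted to $d$ terms; for $p=1$ compare
\cite{Banaszek00}. For a singlet and $d=2$, $p=1$ one has
$S_1=I/\sqrt2$, and (\ref{final}) leaves Bob with the vector state
$\phi$.

\section{Conclusion}\label{con}

We have found the optimal fidelity for teleporting an unknown
coherent state with any pure entangled state and at any probability
of acceptance. It is attained by a premeasurement followed by a
controlled unitary, while the upper bound holds for all local
operations and classical communication. The collapse postulate enters
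neither argument. In particular, for a squeezed vacuum the ideal form
of the interaction used by Furusawa {\em et al.} is the best
deterministic one.

Two questions remain open. For an ensemble of finite width and a
prescribed probability of acceptance, we have determined the optimum
only to within the factor $(2N+2)/(2N+1)$. For mixed shared states we
have an upper bound, which we have shown to be attained in the
deterministic case by symmetric two-mode Gaussian states, but not in
general.

\begin{thebibliography}{99}

\bibitem{Bennett93} C. H. Bennett, G. Brassard, C. Cr\'epeau,
R. Jozsa, A. Peres, and W. K. Wootters, Phys. Rev. Lett. {\bf 70},
1895 (1993).

\bibitem{Vaidman94} L. Vaidman, Phys. Rev. A {\bf 49}, 1473 (1994).

\bibitem{BK98} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett.
{\bf 80}, 869 (1998).

\bibitem{Furu98} A. Furusawa, J. L. S{\o}rensen, S. L. Braunstein,
C. A. Fuchs, H. J. Kimble, and E. S. Polzik, Science {\bf 282}, 706
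(1998).

\bibitem{Busch01} P. Busch, G. Cassinelli, E. De Vito, P. Lahti, and
A. Levrero, Phys. Lett. A {\bf 284}, 141 (2001).

\bibitem{Braunstein96} S. L. Braunstein, Phys. Rev. A {\bf 53}, 1900
(1996).

\bibitem{NC97} M. A. Nielsen and C. M. Caves, Phys. Rev. A {\bf 55},
2547 (1997).

\bibitem{HHH99} M. Horodecki, P. Horodecki, and R. Horodecki, Phys.
Rev. A {\bf 60}, 1888 (1999).

\bibitem{Banaszek00} K. Banaszek, Phys. Rev. A {\bf 62}, 024301
(2000).

\bibitem{Hammerer05} K. Hammerer, M. M. Wolf, E. S. Polzik, and
J. I. Cirac, Phys. Rev. Lett. {\bf 94}, 150503 (2005).

\bibitem{Fiurasek02} J. Fiur\'a\v{s}ek, Phys. Rev. A {\bf 66}, 012304
(2002).

\bibitem{AI05} G. Adesso and F. Illuminati, Phys. Rev. Lett.
{\bf 95}, 150503 (2005).

\bibitem{MV08} A. Mari and D. Vitali, Phys. Rev. A {\bf 78}, 062340
(2008).

\bibitem{Liuzzo17} P. Liuzzo-Scorpo, A. Mari, V. Giovannetti, and
G. Adesso, Phys. Rev. Lett. {\bf 119}, 120503 (2017).

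\bibitem{DellAnno07} F. Dell'Anno, S. De Siena, L. Albano, and
F. Illuminati, Phys. Rev. A {\bf 76}, 022301 (2007).

\bibitem{Lee17} J. Lee, J. Park, and H. Nha, Phys. Rev. A {\bf 95},
052343 (2017).

\bibitem{Opatrny00} T. Opatrn\'y, G. Kurizki, and D.-G. Welsch, Phys.
Rev. A {\bf 61}, 032302 (2000).

\bibitem{Cochrane02} P. T. Cochrane, T. C. Ralph, and G. J. Milburn,
Phys. Rev. A {\bf 65}, 062306 (2002).

\bibitem{FMF03} J. Fiur\'a\v{s}ek, L. Mi\v{s}ta, Jr., and R. Filip,
Phys. Rev. A {\bf 67}, 022304 (2003).

\bibitem{Namiki16} R. Namiki, Phys. Rev. A {\bf 93}, 052336 (2016);
arXiv:1511.03321. The conjecture is stated in Sec.~II\,D. Its
parameters $\eta$ and $\lambda$ are our $g^2$ and $1/N$.

\bibitem{GA26} Y. Gao and G. Adesso, arXiv:2611.33955 (2026).

\bibitem{Nielsen99} M. A. Nielsen, Phys. Rev. Lett. {\bf 83}, 436
(1999).

\bibitem{Vidal99} G. Vidal, Phys. Rev. Lett. {\bf 83}, 1046 (1999).

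\bibitem{JP99} D. Jonathan and M. B. Plenio, Phys. Rev. Lett.
{\bf 83}, 1455 (1999).

\bibitem{DTG16} G. De Palma, D. Trevisan, and V. Giovannetti, IEEE
Trans. Inf. Theory {\bf 62}, 2895 (2016); arXiv:1511.00293. We use
the main theorem in the equivalent form for projections given in
Sec.~V.

\bibitem{Ozawa84} M. Ozawa, J. Math. Phys. {\bf 25}, 79 (1984).

\bibitem{Owari08} M. Owari, S. L. Braunstein, K. Nemoto, and
M. Murao, Quantum Inf. Comput. {\bf 8}, 30 (2008).

\bibitem{MOA} A. W. Marshall, I. Olkin, and B. C. Arnold,
{\em Inequalities: Theory of Majorization and Its Applications},
2nd ed. (Springer, New York, 2011).

\bibitem{Hofmann00} H. F. Hofmann, T. Ide, T. Kobayashi, and
A. Furusawa, Phys. Rev. A {\bf 62}, 062304 (2000).

\bibitem{Halperin53} I. Halperin, Canad. J. Math. {\bf 5}, 273
(1953).

\bibitem{Giedke03} G. Giedke, M. M. Wolf, O. Kr\"uger, R. F. Werner,
and J. I. Cirac, Phys. Rev. Lett. {\bf 91}, 107901 (2003).

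\bibitem{Cacoullos82} T. Cacoullos, Ann. Probab. {\bf 10}, 799
(1982).

\end{thebibliography}

\end{document}
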